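\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Dn}{\mathbb D}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Solvability of Toda systems]{Solvability of $B_2$ and $G_2$ Toda systems for all non-critical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J47, 35J60, 58E05}
\keywords{Toda system, blowup solutions, topological degree, Conley index, Smith theory}

\begin{abstract}
We prove that the mean field Toda systems with Cartan matrix $B_2$ or $G_2$ have a solution on every compact Riemann surface, for all positive coefficient functions, as long as neither parameter is a multiple of $4\pi$. The new case is the sphere, where the Leray--Schauder degree is zero outside a bounded set of parameters. We show that a nonzero degree in a suitable class of symmetric functions forces a solution for data with no symmetry at all, and we compute enough of these degrees to cover all non-critical parameters.
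\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemann surface of area $1$ and let $h$ be a positive smooth function on it. A basic fact about the mean field equation
$$\Delta_g u+2\rho\Big(\frac{he^u}{\int_M he^u dV_g}-1\Big)=0$$
is that it has a solution for every positive $\rho$ which is not a multiple of $4\pi$. In positive genus this follows from the degree formula of Chen--Lin \cite{cl}. On the sphere the degree is zero for $\rho>8\pi$, and the result is due to Djadli \cite{dj}. In this article we prove the same statement for the Toda system
\begin{equation}\label{toda}
\Delta_g u_i+\sum_{j=1}^2 a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_M h_je^{u_j}dV_g}-1\Big)=0,\qquad \int_M u_i\,dV_g=0,\quad i=1,2,
\end{equation}
where $A=(a_{ij})$ is one of the Cartan matrices
$$B_2=\begin{pmatrix}2&-1\\-2&2\end{pmatrix},\qquad G_2=\begin{pmatrix}2&-1\\-3&2\end{pmatrix}.$$
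We call $\rho=(\rho_1,\rho_2)$ \emph{non-critical} if it lies in one of the open squares $4\pi(m+(0,1)^2)$, where $m\in\N^2$ and $\N=\{0,1,2,\dots\}$.

The analysis of these two systems was started by Lin--Zhang \cite{lz}. They obtained a priori estimates for non-critical $\rho$, with an upper bound on $\rho$ in the $G_2$ case, as a first step toward a degree theory. The bound was removed by Lin--Wei--Yang--Zhang \cite{lwyz}. The degree has been computed for certain ranges of $\rho$ in \cite{llwy,lly}, and for the $SU(3)$ system a complete formula was recently found by Lee--Li--Wei--Yang--Zhang \cite{llwyz}. On the variational side, Battaglia \cite{ba} extended the method of \cite{bjmr} to \eqref{toda}. Together with \cite{lwyz}, his work gives a solution for all non-critical $\rho$ when $M$ has positive genus. The method keeps the two components on disjoint curves onto which $M$ retracts, so it does not apply to the sphere. The partial results for the $SU(3)$ system on the sphere \cite{mr,jkm} rest on a fine study of the interaction between the components, and it is observed in \cite{ba} that they do not carry over to $B_2$ and $G_2$.

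Our main result is the following.

\begin{thm}\label{main}
Let $A$ be $B_2$ or $G_2$, let $(M,g)$ be any compact Riemann surface of area $1$, and let $h_1,h_2$ be positive smooth functions. Then \eqref{toda} has a solution for every non-critical $\rho$.
\end{thm}

The proof is based on counting symmetric solutions. For $\rho\in4\pi(m+(0,1)^2)$ let $d(m)$ be the Leray--Schauder degree of \eqref{toda}. If $M$ is the round sphere $\Sp$, $G\subset O(3)$ is a finite group and $h_1=h_2=1$, let $d_G(m)$ be the degree in the space of $G$-invariant functions.

To state the formulas we write $t=(a,b)$, $t^m=a^{m_1}b^{m_2}$ for $m\in\N^2$, and $t^n=(a^n,b^n)$ for an integer $n$. The coefficient of $t^m$ in a power series $F$ is denoted by $F[m]$; it is zero if $m\notin\N^2$. Let $\gamma$ run over the positive roots, which are $(1,0),(0,1),(1,1),(1,2)$ for $B_2$, and these together with $(1,3),(2,3)$ for $G_2$. Set
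\begin{gather*}
D(t)=\prod_\gamma(1-t^\gamma),\qquad E(t)=\frac{D(t)}{(1-a)(1-b)},\\
S(t)=\prod_\gamma\frac{1-t^\gamma}{1+t^\gamma},\qquad B(t)=\prod_\gamma\big(1+(-t)^\gamma\big),
\end{gather*}
and, for $G_2$ only,
\begin{multline}\label{C}
C(t)=(1-a)(1-b)\big\{1-a(b-b^2-b^3)+(a^2+a^3)(b^4+b^5)\\
+a^4(b^6+b^7-b^8)+a^5b^9\big\}.
\end{multline}
Finally let $Z=(1-a)(1-b)\sum_m d(m)t^m$, and define $Z_G$ from $d_G$ in the same way.

\begin{thm}\label{deg}
\begin{enumerate}
\item On every $M$ we have $Z=D^{\chi(M)}$.
\item If $G=\Dn_n\subset SO(3)$ is the dihedral group of order $2n$, $n\ge2$, then $Z_G=D(t^2)S(t^n)$.
\item If $A=G_2$ and $G=\mathbb Z_2^3$ is generated by the reflections in the three coordinate planes, then $Z_G=C(t^2)^3D(t^8)B(t^4)^{-3}$.
\end{enumerate}
\end{thm}

Part (1) is the counterpart of the formula in \cite{llwyz}. On the sphere it says that $\sum d(m)t^m$ is the polynomial $DE$, so the usual degree gives solutions in only finitely many squares. The next theorem lets us use the other degrees in its place.

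\begin{thm}\label{crit}
Suppose that the finite group $G\subset O(3)$ has a normal subgroup of prime power order with cyclic quotient, and that $d_G(m)\ne0$. Then for $\rho\in4\pi(m+(0,1)^2)$ the system \eqref{toda} has a solution for every metric of area $1$ on the sphere and all positive smooth $h_1,h_2$. No symmetry of the metric or of $h_1,h_2$ is assumed.
\end{thm}

We now explain the main ideas. To prove Theorem \ref{deg} we neither construct bubbling solutions nor follow them across the critical parameters. We replace the normalizing factors in \eqref{toda} by a small constant, so that all solutions concentrate. Then, in the spirit of Witten's deformation \cite{wi}, we take $h_i=e^{\Lambda f}$ with $f$ a Morse function and $\Lambda$ large. This pushes the concentration points toward the critical points of $f$, and $Z_G$ becomes a product of local factors. The Pohozaev identity restricts the factor of a maximum from one side and the factor of a minimum from the other, and these restrictions turn out to determine both.

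For Theorem \ref{crit} we show that if there is no solution for some data, then the Conley index of the symmetric problem is contractible. Smith theory then forces $d_G(m)=0$. This last step is classical \cite{br,ol}, and our use of it is modeled on the work of Kahn--Saks--Sturtevant \cite{kss} on evasiveness. A different symmetry, the exchange of the two components, was used by Malchiodi--Ruiz \cite{mr2} to study the degree of the $SU(3)$ system.

It remains to find, for each $m$, a group with $d_G(m)\neq0$. For $B_2$ the groups $\Dn_2$ and $\Dn_4$ are enough. For $G_2$ both of them give zero on a whole sector of parameters. There we use $\mathbb Z_2^3$ and show that its degree is never divisible by $16$. This part of the proof is special to rank two, and we make no claim about higher rank.

Section two collects the results we quote and two lemmas on concentration. Theorems \ref{deg} and \ref{crit} are proved in sections three and four, and Theorem \ref{main} in section five. The computation for $\mathbb Z_2^3$ is placed in the appendix.

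\section{Preliminary discussions}

Let $c_1=|a_{21}|$ and $c_2=1$, so that $(c_ia_{ij})$ is symmetric and positive definite. For $\sigma,\sigma'\in\mathbb R^2$ put
$$\langle\sigma,\sigma'\rangle=\sum_{i,j}c_ia_{ij}\sigma_i\sigma'_j,\qquad P(\sigma)=2\sum_ic_i\sigma_i-\langle\sigma,\sigma\rangle .$$
The only deep fact from blowup analysis that we need is the following. See \cite[Theorem 1.3 and Corollary 1.5]{lwyz}, and also \cite[Theorem 1.1]{lz} for $B_2$.

\medskip
\emph{Theorem A: Let $\Delta u_i^k+\sum_ja_{ij}h_j^ke^{u_j^k}=0$ in the unit disk, where the smooth functions $\log h_i^k$ are bounded in $C^2$. Suppose that $0$ is the only blowup point, and that the integrals of $h_i^ke^{u_i^k}$ and the oscillations of $u_i^k$ on the unit circle are bounded. Then, along a subsequence,
$$\beta_i=\lim_{r\to0}\lim_{k\to\infty}\frac1{4\pi}\int_{B(0,r)}h_i^ke^{u_i^k}$$
defines a vector $\beta\in\N^2$ with $P(\beta)=0$.}
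\medskip

We also use three topological results. They can be found in \cite{imv}, in \cite{co,ge,mc} and in \cite{br,ol}, respectively.

\medskip
\emph{Theorem B: If a compact map of a Hilbert space commutes with an orthogonal action of the circle, then its fixed point index on an invariant open set is equal to that of its restriction to the subspace fixed by the circle.}

\medskip
\emph{Theorem C: Let a finite group $G$ act orthogonally on a Euclidean space $V$, let $\Phi$ be a smooth invariant function on an invariant open set, and let $\mathcal N$ be an invariant isolating neighborhood for the flow of $-\nabla\Phi$. Then the Conley index of $\mathcal N$ is represented by a pointed finite $G$-CW complex $Y$, and $\chi(Y^G)-1$ is the degree of $\nabla\Phi$ on the interior of $\mathcal N\cap V^G$ in $V^G$.}

\medskip
\emph{Theorem D: If $G$ has a normal $p$-subgroup $G_0$ with cyclic quotient and $Y$ is a contractible finite $G$-CW complex, then $\chi(Y^G)=1$.}
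\medskip

Indeed, $Y^{G_0}$ is acyclic mod $p$ by Smith's theorem, hence rationally acyclic, and one applies the Lefschetz formula to a generator of $G/G_0$.

We shall work with densities $\mu=(\mu_1,\mu_2)\in L^2(\Omega)^2$ and the equation
\begin{equation}\label{int}
\mu_i=\lambda_ih_ie^{w_i},\qquad w_i(x)=\sum_ja_{ij}\int_\Omega K(x,y)\mu_j(y)\,dy,
\end{equation}
where $\lambda_1,\lambda_2$ are positive numbers. Here either $\Omega=M$ and $K$ is $4\pi$ times the Green's function, or $\Omega$ is a finite disjoint union of closed disks. In both cases $K$ is symmetric and smooth off the diagonal, and $K(x,y)+2\log|x-y|$ is smooth near the diagonal in isothermal coordinates. We call $\int\mu_i$ the \emph{masses}. On $M$, \eqref{toda} is the case $\lambda_i=\tau_i/\int h_ie^{w_i}$ of \eqref{int}, with $\tau=\rho/4\pi$ and $u=w$. By the commutativity of the fixed point index, the degree may be computed with $\mu$ as the unknown.

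We fix a compact set $\Omega_0$ in the interior of $\Omega$ and consider only solutions with
\begin{equation}\label{core}
\int_{\Omega\setminus\Omega_0}\mu_i\le\frac14,\qquad i=1,2.
\end{equation}
The functions $h_i$ are bounded and nonnegative, and they are smooth and positive near $\Omega_0$. In the next two lemmas the data $K$, $h_i$ and $f$ may depend smoothly on a parameter in a compact interval.

\begin{lem}\label{conc}
Let $\mu^k$ satisfy \eqref{int} and \eqref{core} with bounded masses and bounded $\lambda^k$. Along a subsequence there is a finite set $\Sigma\subset\Omega_0$ such that $w^k$ is locally bounded in $\Omega\setminus\Sigma$, and $\mu^k$ converges weakly to a pair of measures whose atoms are $\beta_p\delta_p$, $p\in\Sigma$, with $\beta_p\in\N^2\setminus\{0\}$ and $P(\beta_p)=0$. Moreover:
\begin{enumerate}
\item If $\lambda_i^k\to0$, then $\mu_i^k\to\sum_p\beta_{p,i}\delta_p$.
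\item If $\Sigma\ne\emptyset$, then for some $i$ we have $\int h_i^ke^{w_i^k}\to\infty$, and hence $\lambda_i^k\to0$.
\item If $\lambda^k\to0$ and $p\in\Sigma$, then in an isothermal chart with area form $e^\psi dx$,
\begin{equation}\label{bal}
\sum_ic_i\beta_{p,i}\nabla\log(h_ie^\psi)(p)+\sum_{q\in\Sigma}\langle\beta_p,\beta_q\rangle\nabla_xK(p,q)=0,
\end{equation}
where for $q=p$ the kernel is replaced by $K+2\log|x-y|$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:} The first part follows Brezis--Merle \cite{bm}. Let $\Sigma$ be the set of points where a component of the weak limit has an atom of mass at least $1/2$. By \eqref{core}, $\Sigma\subset\Omega_0$. Any other point has a neighborhood $\mathcal U$ on which both masses are at most some $\theta<1/2$ for large $k$. Since $K$ is bounded below and $a_{12},a_{21}<0$, near this point
$$w_i^k(x)\le4\int_{\mathcal U}\log\frac1{|x-y|}\,\mu_i^k(y)\,dy+O(1).$$
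By Jensen's inequality $\mu^k$ is bounded there in $L^q$ for some $q>1$. So $w^k$ is locally bounded off $\Sigma$.

On a small disk about $p\in\Sigma$, let $u_i^k$ be $\log\lambda_i^k$ plus the part of $w_i^k$ that comes from integrating $-2\log|x-y|$ over the disk. On a smaller disk the rest of $w_i^k$ is bounded in $C^2$ and can be absorbed in the coefficients. Theorem A then gives the assertion on $\beta_p$. Part (1) is clear.

For (2), write $P(\beta_p)=0$ as $\sum c_i\beta_{p,i}((A\beta_p)_i-2)=0$. Thus $(A\beta_p)_i\ge2$ for some $i$. The average of $\lim w_i^k$ on the circle of radius $r$ about $p$ is then at least $(4-o(1))\log\frac1r$. Hence the exponential of this limit is not integrable, and Fatou's lemma applies.

For (3), integrate
$$\nabla(e^\psi\mu^k_i)=e^\psi\mu^k_i\big(\nabla\log(h^k_ie^\psi)+\nabla w^k_i\big)$$
over a small disk about $p$, multiply by $c_i$ and add. The left side tends to zero. On the right, the singular part of the kernel inside the disk cancels, because $\nabla_x\log|x-y|$ is antisymmetric and $(c_ia_{ij})$ is symmetric. The remaining terms converge to \eqref{bal}. $\Box$

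\begin{lem}\label{loc}
Let $h_i=h_i^0e^{\Lambda f}$ with $f$ smooth. Fix a bound for the masses and a neighborhood $\mathcal V$ of the critical set of $f$. If $\Lambda$ is large, then every set $\Sigma$ that arises in Lemma \ref{conc} with $\lambda^k\to0$ is contained in $\mathcal V$.
\end{lem}

\noindent{\bf Proof:} Otherwise there are $\Lambda_n\to\infty$ and sets $\Sigma_n$ whose points converge, with one of the limits $x$ not a critical point. Add the identities \eqref{bal} over all the points that tend to $x$, using a single chart. The singular terms between these points cancel in pairs. What is left says that $\Lambda_n\sum c_i\beta_{p,i}\nabla f(p)$ is bounded, which is impossible since $\nabla f(x)\ne0$. $\Box$

\section{Proof of Theorem \ref{deg}}

\noindent{\bf Step one: reduction to small $\lambda$.}
Let $T_\epsilon(\mu)=(\epsilon h_1e^{w_1},\epsilon h_2e^{w_2})$, and for $m\in\N^2$ let
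$$\mathcal O_m=\Big\{\mu:\ \Big|\int_\Omega\mu_i-m_i\Big|<\frac14,\ \ \int_{\Omega\setminus\Omega_0}|\mu_i|<\frac14,\ \ i=1,2\Big\}.$$
By Lemma \ref{conc} (2), for each $\epsilon>0$ the fixed points of $T_\epsilon$ in $\overline{\mathcal O}_m$ form a compact set. Suppose that all the sets $\Sigma$ arising as $\epsilon\to0$ lie in the interior of $\Omega_0$. Then by Lemma \ref{conc} (1) there are no fixed points on $\partial\mathcal O_m$ for small $\epsilon$. We denote by $e(m)$ the index of $T_\epsilon$ on the invariant functions in $\mathcal O_m$. It does not depend on the small $\epsilon$, and it is unchanged by invariant deformations of the data which preserve the condition on $\Sigma$. In $\mathcal O_0$ there is no blowup, so we may let $\epsilon$ go to $0$ and obtain $e(0)=1$.

We use this in two situations. The first is $\Omega=\Omega_0=M$, with the group $G$ (the trivial group if $M$ is not the round sphere). The second is the \emph{local model}:
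$$\Omega=\{|z|\le1\},\quad \Omega_0=\{|z|\le\tfrac12\},\quad K=-2\log|x-y|,\quad h_i=e^{\Lambda q},$$
with a finite group $H\subset O(2)$ and a nondegenerate $H$-invariant quadratic form $q$. For each $m$ we take $\Lambda$ large, so that Lemma \ref{loc} applies, and we set $e_{H,q}=\sum e(m)t^m$. This series depends only on the connected component of $q$ among the nondegenerate $H$-invariant forms.

If $q=\pm|z|^2$, every solution of \eqref{int} in the local model, with masses $\sigma$, satisfies the Pohozaev identity
\begin{equation}\label{poho}
P(\sigma)=\sum_ic_i\Big(\int_{\partial\Omega}\mu_i\mp2\Lambda\int_\Omega|z|^2\mu_i\Big).
\end{equation}
To see this, integrate $z\cdot\nabla\mu_i=\mu_i(\pm2\Lambda|z|^2+z\cdot\nabla w_i)$ and note that symmetrization gives $\sum c_i\int\mu_i\,z\cdot\nabla w_i=-\langle\sigma,\sigma\rangle$. Since $P$ is bounded above, for $q=-|z|^2$ and large $\Lambda$ all solutions satisfy \eqref{core} strictly.

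\begin{lem}\label{sum}
Let $\tau\in m+(0,1)^2$. On $M$, and also in the local model with $q=-|z|^2$, the solutions of $\mu_i=\tau_ih_ie^{w_i}/\int h_ie^{w_i}$ are bounded, locally uniformly in $\tau$ and in the data. Their total index in the space of invariant functions is $\sum_{m'\le m}e(m')$.
\end{lem}

\noindent{\bf Proof:} Write $I_i=\int h_ie^{w_i}$. By Jensen's inequality $I_i$ is bounded away from zero when the masses are bounded. First take $\lambda_i=\tau_i/(\kappa+I_i)$ with $0\le\kappa\le1/\epsilon$. If blowup occurred, then for some $i$ we would have $I_i\to\infty$. The mass of $\mu_i$ would tend to $\tau_i$, and by Lemma \ref{conc} (1) also to an integer. So there is no blowup.

Next take
$$\lambda_i=(1-s)\frac{\tau_i}{\epsilon^{-1}+I_i}+s\epsilon,\qquad 0\le s\le1,$$
on the set $\{\int\mu_i<\tau_i,\ i=1,2\}$, which contains all solutions for $s=0$. Since $\lambda_i=O(\epsilon)$, for small $\epsilon$ the masses are close to integers, and no solution lies on the boundary. Blowup would force $I_i\to\infty$ and $s\to0$, and the mass of $\mu_i$ would again tend to $\tau_i$. At $s=1$ the solutions in this set are exactly those in the sets $\mathcal O_{m'}$ with $m'\le m$. $\Box$

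\medskip
In particular, on $M$ we have $Z_G=\sum e(m)t^m$.

\medskip
\noindent{\bf Step two: a product formula.}
Let $f$ be a $G$-invariant Morse function on $M$. For a critical point $p$, let $G_p$ be its stabilizer, $n_p$ the size of its orbit and $q_p$ the quadratic part of $f$ at $p$. We claim that
\begin{equation}\label{prod}
Z_G=\prod e_{G_p,q_p}(t^{n_p}),
\end{equation}
with one factor for each orbit of critical points.

Choose disjoint isothermal disks $\Omega_p=\{|z|\le1\}$ about the critical points, permuted by $G$, on which $G_p$ acts orthogonally. Take them so small that $(1-s)f+sq_p$ has no critical point in $\Omega_p$ other than $p$, for $0\le s\le1$. Let $\Omega_0$ be the union of the disks $\{|z|\le\frac12\}$. Fix $m$, and take $h_i=e^{\Lambda f}$ with $\Lambda$ large and then $\epsilon$ small. By Lemma \ref{loc}, the invariant fixed points with masses near $m$ are distributed among the disjoint open sets
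$$\Big\{\mu:\ \Big|\int_{\Omega_p}\mu_i-m_{p,i}\Big|<\frac14\ \text{ for all }p,i,\quad \int_{M\setminus\Omega_0}|\mu_i|<\frac14\ \text{ for all }i\Big\},$$
where $p\mapsto m_p\in\N^2$ is constant on orbits and $\sum m_p=m$.

On each of these sets we make two deformations. First we multiply $h_i$ by $1-s$ outside $\bigcup\Omega_p$. At $s=1$ the map takes values in the functions supported in the disks, so we may replace $M$ by $\bigcup\Omega_p$ and absorb the conformal factor in $h_i$. Then we deform $\log h_i$ linearly to $\Lambda q_p$, and $K$ linearly to the kernel which is $-2\log|x-y|$ on each disk and zero between different disks. By Lemma \ref{loc}, $\Sigma$ stays in the interior of $\Omega_0$ throughout, so the index does not change. The final map is a product of local models, one for each orbit. This proves \eqref{prod}.

\medskip
\noindent{\bf Step three: maxima and minima.}
Call a pair of series $(U,V)$ with constant terms $1$ \emph{admissible} if
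\begin{enumerate}
\item[(i)] $\sum_{m'\le m}U[m']=0$ whenever $P<0$ at some point of $m+(0,1)^2$;
\item[(ii)] $V[m]=0$ whenever $P(m)>0$.
\end{enumerate}
For every $H$ the pair $(e_{H,-|z|^2},\,e_{H,|z|^2})$ is admissible. Indeed, by \eqref{poho} there is no solution with $P(\sigma)<0$ when $q=-|z|^2$, so (i) follows from Lemma \ref{sum}. When $q=|z|^2$ the boundary term in \eqref{poho} tends to zero with $\epsilon$, and this gives (ii).

\begin{lem}\label{uniq}
An admissible pair $(U,V)$ is determined by $V/U$, and also by $UV$.
\end{lem}

\noindent{\bf Proof:} Suppose $(U',V')$ is a different admissible pair with the same quotient or product, and let $m\ne0$ be minimal with $U[m]\ne U'[m]$. Then $V[m]\ne V'[m]$, so $P(m)\le0$. Hence $P(sm)<0$ for $s>1$, and $P$ is negative somewhere in $m+(0,1)^2$. Now (i) gives $U[m]=U'[m]$, a contradiction. $\Box$

\medskip
We check the two conditions for our candidates. Let $\varrho$ be half the sum of the positive roots, so that $P(\sigma)=\langle\varrho,\varrho\rangle-\langle\sigma-\varrho,\sigma-\varrho\rangle$. By the Weyl denominator formula, the exponents of $D$ are the points $\varrho-w\varrho$, with $w$ in the Weyl group, and $P$ vanishes at these points. Thus $D(t)$ and $D(-t)$ satisfy (ii). The convex hull of these points is $\sum_\gamma[0,1]\gamma$, and $P\ge0$ on it. It contains $m+(0,1)^2$ whenever $m$ is a sum of distinct non-simple positive roots. So (i) holds if all exponents of $U/((1-a)(1-b))$ are such sums. This is so for $U=D$ and $U=B$. It is also so for $U=C$, since the braces in \eqref{C} have the same exponents as $E$; see \eqref{E}.

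For $G_2$, the series $C(t)S(-t^2)$ satisfies (ii). In fact $P(i,j)>0$ exactly when $i=1,\dots,5$ and $j$ lies in $[1,3]$, $[2,5]$, $[3,7]$, $[5,8]$, $[7,9]$, respectively. We have
\begin{align*}
C&=1-b-a(1-b^2)^2+a^2(b-2b^2+2b^4-b^6)\\
&\qquad-a^4(b^4-2b^6+2b^8-b^9)-a^5b^6(1-b^2)^2+O(a^6),\\
S(-t^2)&=\frac{1+b^2}{1-b^2}+2a^2(1+b^2+b^4+b^6)\\
&\qquad+2a^4(1+b^4+b^6+b^8+O(b^{10}))+O(a^6).
\end{align*}
In the product, the coefficients of $a,\dots,a^5$ are
\begin{gather*}
-1+b^4,\qquad 2-b+O(b^6),\qquad -2+2b^2+O(b^8),\\
2-4b^2+2b^3+b^4+O(b^9),\qquad -2+4b^2-4b^4+b^6+O(b^{10}).
\end{gather*}

\medskip
\noindent{\bf Step four: completion of the proof.}
First let $H$ be a group of rotations, possibly trivial. By Theorem B the factors of a maximum and of a minimum may be computed on radial functions. For these $\Sigma\subset\{0\}$, so $-|z|^2$ may be deformed to $|z|^2$. The two factors are therefore equal, and by Lemma \ref{uniq} both are $D$.

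The other factors are found by applying \eqref{prod} on $\Sp$ to different functions. We use the coordinate functions and $f_0=x_1^4+x_2^4+x_3^4$. The function $f_0$ has six maxima on the axes, eight minima in the directions $(\pm1,\pm1,\pm1)$, and twelve saddles. Each saddle lies on one coordinate circle and is a minimum of $f_0$ along it.

Let $e_0$ be the factor of a saddle with trivial stabilizer. For the trivial group, $x_1$ and $f_0$ give $D^2=D^{14}e_0^{12}$. Since the constant terms are $1$, we get $e_0=D^{-1}$. Part (1) of the theorem now follows from \eqref{prod}.

For $\Dn_n$, choose an invariant Morse function with maxima on the three exceptional orbits, which have sizes $2,n,n$. By the Poincar\'e--Hopf formula, the signed number of free critical orbits is $-1$. Hence $Z_G=D(t^2)D(t^n)^2/D(t^{2n})$, which is part (2).

Now let $G$ be generated by the reflection $x_3\mapsto-x_3$. By Theorem B we may restrict to functions that are also invariant under rotations about the $x_3$-axis. Then $\Sigma$ is contained in the two poles, and the deformations of step two, with $f=0$, give $Z_G=D(t^2)$. For a point on the mirror, let $U,V,e_1$ be the factors of a maximum, a minimum, and a saddle which is a minimum along the mirror. The functions $x_1$ and $f_0$ give
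$$D(t^2)=UV=U^4e_1^4D(t^2).$$
Since $B(t)D(-t)=D(t^2)$, Lemma \ref{uniq} gives $U=B$, and then $e_1=B^{-1}$.

Next let $A=G_2$, and let $G$ be generated by the reflections in $x_1$ and $x_2$. Let $U,V$ now be the factors of a maximum and a minimum at a point fixed by $G$. The functions $x_3$ and $f_0$ give
$$UV=U^2\cdot B(t^2)^2\cdot B(t^2)^{-4}D(t^4)^{-1}\cdot D(t^4)^2=U^2S(-t^2).$$
By Lemma \ref{uniq}, $U=C$. Finally, under $\mathbb Z_2^3$ the function $f_0$ has three orbits of maxima of size $2$, three orbits of saddles of size $4$, and one free orbit of minima. This gives part (3) and completes the proof of Theorem \ref{deg}. $\Box$

\section{Proof of Theorem \ref{crit}}

Suppose that \eqref{toda} has no solution for some $g,h_1,h_2$. By uniformization we may assume $g=e^\psi g_0$, with $g_0$ round of area $1$. Solve $\Delta_{g_0}\phi=e^\psi-1$ and replace $u_i$ by $u_i-(A\rho)_i\phi$. This turns the system into \eqref{toda} for $g_0$ with different positive $h_i$. So we assume that $g$ is round.

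Let $X$ be the space of pairs $v$ of $H^1$ functions with mean zero, and put
\begin{gather*}
\|v\|^2=\sum c_ia_{ij}\int\nabla v_i\cdot\nabla v_j,\qquad Q(v)=\tfrac12\|v\|^2,\\
\mathcal K_s(v)=\sum c_i\rho_i\log\int(h_i)^se^{(Av)_i},\qquad 0\le s\le1.
\end{gather*}
The map $\nabla\mathcal K_s$ is compact. The equation $\theta v=\nabla\mathcal K_s(v)$ says that $u=Av$ solves \eqref{toda} with parameter $\rho/\theta$ and coefficients $(h_i)^s$. By Lemma \ref{sum} there are $\delta\in(0,1)$ and $R$ such that all its solutions with $|\theta-1|\le\delta$ have $Q<R$.

We need to control gradient trajectories as well as critical points. As in Lucia's deformation lemma \cite{lu}, we do this by using the estimate for nearby parameters. Choose $\eta_0>0$ with $|Q-\mathcal K_s|\le\eta_0/2$ on $\{Q\le R\}$. Then choose $R_1$ and a smooth function $\eta$ on $[0,R_1]$ with
$$\eta=\eta_0\text{ on }[0,R],\qquad -\delta/2\le\eta'\le0,\qquad \eta>0\text{ on }[0,R_1),\qquad \eta(R_1)=0.$$
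Let $\Pi$ be the orthogonal projection of $X$ onto the space $X_N$ of pairs of sums of spherical harmonics of degree at most $N$. By compactness, for large $N$ there is $\kappa>0$ such that
\begin{equation}\label{gap}
\|\theta v-\Pi\nabla\mathcal K_s(v)\|\ge\kappa\qquad\text{if }v\in X_N,\ R\le Q\le R_1,\ |\theta-1|\le\delta.
\end{equation}
For large $N$ it is also true that $v-\Pi\nabla\mathcal K_1(v)$ has no zero with $Q\le R$, and that the degree of $v-\Pi\nabla\mathcal K_0(v)$ on $\{Q<R\}\cap X_N^G$ is $d_G(m)$.

On the ball $\{Q<R_1\}\cap X_N$ consider
$$\Phi_s=\frac{Q-\mathcal K_s}{\eta(Q)},\qquad \nabla\Phi_s=\frac{(1-\Phi_s\eta'(Q))v-\Pi\nabla\mathcal K_s(v)}{\eta(Q)}.$$
By \eqref{gap}, $\|\nabla\Phi_s\|\ge\kappa/\eta(Q)$ wherever $|\Phi_s|\le2$ and $Q\ge R$. Take a complete trajectory of $-\nabla\Phi_s$ which stays in a compact subset of $\{|\Phi_s|\le2\}$. Its limit sets consist of critical points, and these lie in $\{Q<R\}$. Hence $|\Phi_s|\le\frac12$ along the trajectory. On any part of it where $Q\ge R$,
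$$\Big|\frac{dQ}{d\Phi_s}\Big|\le\frac{\|v\|\,\eta(Q)}\kappa\le c\,(R_1-Q),\qquad c=\frac{\delta\sqrt{2R_1}}{2\kappa}.$$
So $R_1-Q\ge(R_1-R)e^{-c}$ along the whole trajectory.

Fix $R_2<R_1$ with $R_1-R_2<(R_1-R)e^{-c}$. Then $\mathcal N_s=\{|\Phi_s|\le1,\ Q\le R_2\}$ is an isolating neighborhood, whose maximal invariant set is the union of all the trajectories just considered. For $s'$ close to $s$ we have $\mathcal N_s\subset\{|\Phi_{s'}|\le2\}$, so $\mathcal N_s$ and $\mathcal N_{s'}$ isolate the same set for the flow of $-\nabla\Phi_{s'}$. By the continuation property \cite{co}, the homotopy type of the Conley index does not depend on $s$.

For $s=1$ there are no critical points in $\mathcal N_1$, so the invariant set is empty and the index is contractible. For $s=0$ everything is $G$-invariant. Theorems C and D give
$$d_G(m)=\chi(Y^G)-1=0,$$
contrary to the assumption. This proves Theorem \ref{crit}. $\Box$

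\section{Proof of Theorem \ref{main}}

If $\chi(M)\le0$, all coefficients of $D^{\chi(M)}/((1-a)(1-b))$ are positive, so $d(m)\ne0$. Let $M$ be the sphere. Theorem \ref{crit} applies to the trivial group, to $\mathbb Z_2^3$, and to $\Dn_n$ when $n$ is a prime power. We must show that for each $m$ one of these groups has nonzero degree.

Write $d_n=d_{\Dn_n}$ and $k=(i,j)=\lfloor m/2\rfloor$, with integer parts taken in each coordinate. By Theorem \ref{deg},
\begin{equation}\label{dn}
d_n(m)=\sum_{\nu\in\N^2}S[\nu]\,E\big[\lfloor(m-n\nu)/2\rfloor\big].
\end{equation}
In particular, for even $n$,
$$d_n(m)=F_n[k],\qquad F_n=E(t)S(t^{n/2}).$$

\medskip
\noindent{\bf The $B_2$ system.}
Here $E=1-ab-ab^2+a^2b^3$. Partial fractions in $a$ show that for $i\ge1$ the coefficient of $a^i$ in $S$ is
$$2(-1)^i\Big\{\frac{1+b^2}{1-b^2}(1+b^{2i})-b^i\,\frac{1+b}{1-b}\Big\}.$$
For $i=0$ it is $(1-b)/(1+b)$. It follows that $S[i,j]\ne0$ whenever $j>2i\ge0$.

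Let $i\ge1$ and $j>2i$. Exactly one exponent $e$ of $E$ is congruent to $k$ mod $2$, and it has $e_1\le i$ and $e_2\le2e_1$. Hence $F_4[k]=\pm S[(k-e)/2]\ne0$.

For $i\ge3$, the coefficient of $a^i$ in $F_2$ is obtained by multiplying each partial fraction by the value of $E$ at its pole. It is
$$\frac{2(-1)^i}{1-b}\big\{(1+b^2)^2-2b^i(1+b)^2+2b^{2i-1}(1+b^2)\big\}.$$
So $\frac12(-1)^iF_2[i,j]$ is odd for $j\le3$ and belongs to $\{\pm2,\pm4\}$ for $4\le j\le2i$. For $i=1$ and $i=2$ the values $F_2[i,j]$, $0\le j\le2i$, are $-2,1,-1$ and $2,2,2,-3,-2$. Finally $F_2[0,j]\ne0$ for all $j$. This covers every $k$.

\medskip
\noindent{\bf The $G_2$ system.}
Here
\begin{equation}\label{E}
E=1-a(b+b^2+b^3)+(a^2+a^3)(b^4+b^5)-a^4(b^6+b^7+b^8)+a^5b^9.
\end{equation}
For $i\ge1$, the coefficient of $a^i$ in $S$ is
$$2(-1)^i\,\frac{1+b^2}{1-b^2}(1-b^i-b^{2i}+b^{3i})+2(-b)^{3i/2}\,\frac{1-b}{1+b},$$
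where the last term is present only for even $i$. The rays of slopes $1,\frac32,2,3$ cut the quadrant into five open sectors, which we number I to V starting from the $i$-axis. In these sectors $S[i,j]$ is equal to
\begin{equation}\label{sec}
2(\xi\zeta+\xi),\quad 2(\xi\zeta-\zeta),\quad 4\xi\zeta,\quad 2(\xi\zeta-\xi),\quad 2(\xi\zeta+\zeta),
\end{equation}
respectively, where $\xi=(-1)^i$ and $\zeta=(-1)^j$. On a ray between two sectors it is the average of the two expressions, on an axis it is half of the adjacent one, and $S[0,0]=1$.

Put $L=2j-3i$ and $\ell=j-2i$. Multiplying by the values of $E$ at the poles as before, we find for $i\ge6$
\begin{multline}\label{F2}
\tfrac12(-1)^iF_2[i,j]=p_j-2q_{j-i}+2(-1)^{i+j}\,\mathbf 1_{\{-1,1,2,4\}}(L)\\
+2\cdot\mathbf 1_{[-2,1]}(\ell)-2r_{j-3i+6},
\end{multline}
where
\begin{gather*}
(p_0,\dots,p_9)=(1,1,3,3,4,4,3,3,1,1),\\
(q_0,\dots,q_4)=(1,0,2,0,1),\qquad (r_0,\dots,r_6)=(1,1,3,2,3,1,1),
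\end{gather*}
and all other terms of these sequences are zero.

\medskip
\emph{Case one: $i\ge10$.} The five terms in \eqref{F2} are supported in the disjoint strips
$$0\le j\le9,\quad 0\le j-i\le4,\quad -1\le L\le4,\quad -2\le\ell\le1,\quad -6\le j-3i\le0.$$
So $F_2[k]\ne0$ in these strips, except on the four lines $j-i=1$, $j-i=3$, $L=0$ and $L=3$.

If $k$ is outside the strips, then all the points $k-e$, with $e$ an exponent of $E$, lie in the same open sector as $k$. Each expression in \eqref{sec} is a combination of characters $\nu\mapsto\epsilon^\nu$, $\epsilon\in\{\pm1\}^2$, and such a character contributes $\frac14\sum_{t^2=\epsilon}t^{-k}E(t)$ to $F_4[k]$. Let $\iota=\sqrt{-1}$. At the twelve points $t$ that occur, $E$ vanishes except for
$$E(\pm\iota,1)=-4(1\pm\iota),\qquad E(1,\pm\iota)=4(1\pm\iota).$$
Hence $\xi\zeta$ contributes $0$, while $\xi$ and $\zeta$ contribute $\pm2$. Thus $F_4[k]=\pm4$ in sectors I, II, IV and V.

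On the four lines we read off the following values from \eqref{E} and \eqref{sec}. Here $n$ is any integer for which $i\ge10$.
$$\begin{array}{l|l}
k&\\ \hline
(2n+2,2n+3)&F_4=S[n,n-1]-S[n-1,n-2]=\pm4\\
(2n+1,2n+4)&F_4=S[n-1,n]-S[n,n+1]=\pm4\\
(2n+1,2n+2)&F_8=\pm S[\lfloor n/2\rfloor,\lfloor n/2\rfloor]=\pm2\\
(2n+2,2n+5)&F_8=\pm S[\lfloor n/2\rfloor,\lfloor n/2\rfloor]=\pm2\\ \hline
(4n+2,6n+3)&F_4=S[2n,3n-1]-S[2n-1,3n-2]=\pm4\\
(8n+4,12n+6)&F_8=-S[2n,3n]=\pm2\\
(8n,12n)&F_8=S[2n,3n]-S[2n-1,3n-2]=\pm6\\ \hline
(4n+1,6n+3)&F_4=S[2n-2,3n-3]+S[2n-1,3n-1]\\
&\qquad\quad -S[2n,3n]-S[2n,3n+1]=\pm4\\
(8n+7,12n+12)&F_8=S[2n+1,3n+2]=\pm4
\end{array}$$
The points that remain are those of sector III outside the strips, and the points $(8n+3,12n+6)$. They are covered by the next lemma, which is proved in the appendix.

\begin{lem}\label{sixteen}
Let $A=G_2$, $G=\mathbb Z_2^3$ and $i\ge10$. If $L\ge5$ and $\ell\le-3$, or if $k=(8n+3,12n+6)$, then $d_G(m)$ is not divisible by $16$.
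\end{lem}

\emph{Case two: $6\le i\le9$.} If $j>3i$, the argument for sector V still gives $F_4[k]=\pm4$. For $j\le3i$, \eqref{F2} vanishes at eleven points. Two of them are $(6,11)$ and $(7,11)$. At the others,
\begin{align*}
F_8&=-2&&\text{at }(6,12),\ (6,13),\ (8,11),\ (9,10),\\
F_4&=-4&&\text{at }(7,15),\ (9,12),\ (9,13),\\
F_4&=4&&\text{at }(9,15),\ (9,20).
\end{align*}

\emph{Case three: $i\le5$.} For $j>3i$, \eqref{sec} shows that $(-1)^jF_2[i,j]$ depends only on $i$. The values $F_2[i,j]$ for $0\le j\le3i+1$ are
$$\begin{array}{l|l}
i=0&1,-2\\
i=1&-2,1,-1,1,2\\
i=2&2,2,2,0,1,-5,0,-4\\
i=3&-2,-2,-6,-2,-5,1,2,4,8,0,4\\
i=4&2,2,6,6,4,8,1,-1,-3,-6,-10,-6,-2,-2\\
i=5&-2,-2,-6,-6,-8,-4,-6,-2,-2,1,2,6,10,10,6,2,2.
\end{array}$$
So $F_2$ vanishes only at $(2,3)$, $(2,6)$ and $(3,9)$.

Five values of $k$ are left, that is, twenty values of $m$. For them \eqref{dn} and $d(m)=(DE)[m]$ give
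$$\begin{array}{c|llll}
k&m=2k&2k+(0,1)&2k+(1,0)&2k+(1,1)\\ \hline
(2,3)&d_3=-2&d_3=-2&d=4&d=2\\
(2,6)&d_3=-2&d_3=-2&d_3=-2&d_3=-2\\
(3,9)&d_5=2&d_5=2&d_3=2&d_3=2\\
(6,11)&d_7=-2&d_7=-2&d_7=-2&d_7=-2\\
(7,11)&d_7=-4&d_7=-2&d_7=-4&d_7=-2
\end{array}$$
This completes the proof of Theorem \ref{main}. $\Box$

\section{Appendix: Proof of Lemma \ref{sixteen}}

Put $u=ab$, $x=ab^2$, $v=ab^3$, $y=a^2b^3$ and
$$N=(1+y)(1+x^2)+(v-u)(1-y).$$
The braces in \eqref{C} are equal to $(1+x)N$. So Theorem \ref{deg} (3) says that $d_G(m)=W[k]$, where
$$W=\frac{1+a^2}{(1+a)^2}\,\frac{1+b^2}{(1+b)^2}\,\frac{1-u^2}{(1+u^2)^2}\,\frac{1-v^2}{(1+v^2)^2}\,\frac{(1+x)(1+x^2)}{(1-x)^2}\,\frac{1+y^2}{(1-y^2)^2}\,N^3.$$
In both cases of the lemma we have $i\ge10$, $L\ge3$ and $\ell\le-3$.

\medskip
\noindent{\bf Step one: a residue formula.}
We divide the poles of $W$ into a first family, $a=-1$, $u^2=-1$, $y^2=1$, and a second family, $x=1$, $v^2=-1$, $b=-1$. Since $W=O(a^5)$ as $a\to\infty$, the coefficient of $a^i$ is minus the sum of the residues of $a^{-i-1}W$ at the nonzero poles. As $b\to0$, the residues at $x=1$ and $v^2=-1$ are $O(b^{2i-2})$ and $O(b^{3i-6})$, so they do not contribute to $W[k]$. Thus $W[k]$ is the coefficient of $b^j$ in the rational function $R(b)$ produced by the first family. It is equal to
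$$W[k]=W_0+W_\infty,$$
where $W_0$ is minus the sum of the residues of $b^{-j-1}R$ at its nonzero finite poles, and $W_\infty$ is the coefficient of $b^j$ in the expansion of $R$ at infinity.

As $b\to\infty$, the three parts of $R$ are $O(b^9)$, $O(b^{i+4})$ and $O(b^{(3i+4)/2})$. So $W_\infty=0$ if $L\ge5$. If $L=3$, only the poles $y^2=1$ contribute. When $b\to\infty$ with $y$ fixed, the term of order $b^{3/2}$ in $W$ is
$$-3v\,\frac{(1+y^2)^2}{(1+y)^2}.$$
For $k=(1,3)+\nu(2,3)$ this gives $W_\infty=-12(-1)^\nu(\nu-1)$. For $k=(8n+3,12n+6)$ we have $\nu=4n+1$ and $W_\infty=48n$. In all cases, therefore, $W[k]\equiv W_0$ mod $16$.

\medskip
\noindent{\bf Step two: the local contributions.}
$W_0$ is a sum of iterated residues at points $t=(t_1,t_2)$. A point contributes only if it lies on poles of both families, since otherwise the sum of the nearby residues in $a$ is holomorphic in $b$. Near $t$ write
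$$e^{\frac52\alpha+\frac92\beta}\,W(t_1e^{-\alpha},t_2e^{-\beta})=\sum_r\Psi_r(\alpha,\beta),$$
with $\Psi_r$ homogeneous of degree $r$. Terms with $r\ge-1$ have zero iterated residue. The points on both families are
$$(1,\pm1),\quad(-1,-1),\quad(1,\pm\iota),\quad(-1,b)\text{ with }b^6=-1,\quad(\pm\iota,b)\text{ with }b^6=1.$$
Counting the vanishing factors in $W$ shows that $r\ge-3$ at all of them. It also shows that $r\ge-1$ at $(\pm1,-1)$, $(1,\pm\iota)$, $(\pm\iota,1)$, and at $(-1,b)$ with $b$ of order $12$. The contribution of any other point is $t^{-k}\Gamma_t$, where
$$\Gamma_t=\sum_{\alpha_0\in\{0,-1,-3/2\}}\ \Res_{\alpha=\alpha_0}\Big\{\big((i-\tfrac52)\alpha+j-\tfrac92\big)\Psi_{-3}(\alpha,1)+\Psi_{-2}(\alpha,1)\Big\}.$$

Let $U=\alpha+\beta$, $X=\alpha+2\beta$, $V=\alpha+3\beta$ and $Y=2\alpha+3\beta$. Up to complex conjugation, the remaining points and the values of $\Psi=\Psi_{-3}+\Psi_{-2}$ are as follows.

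At $t=(1,1)$,
$$\Psi=\frac{8UV}{X^2Y^2},\qquad \Gamma_t=32.$$

At $t=(-1,\iota)$,
$$\Psi=\frac{16(1+\iota)\beta Y^4}{\alpha^2U^2X^2V^2}\Big(1+\iota\beta-\frac{3\iota UV}{2Y}\Big),\qquad \Gamma_t=-4\big(L-2+\iota(L-1)\big).$$

At $t=(\iota,-1)$,
$$\Psi=\frac{16(1+\iota)\alpha X^4}{\beta^2U^2Y^2V^2}\Big(1+\iota\alpha-\frac{3\iota X}2+\frac{3\iota\beta Y}{2X}\Big),\qquad \Gamma_t=\frac43(\ell+1+\iota\ell).$$

At $t=(\iota,\pm\omega^2)$, where $\omega$ is either of the primitive cube roots of unity,
$$\Psi=\frac{\gamma_\pm\,\alpha}{Y^2V^2}\big(1+\lambda_\pm(\alpha,\beta)\big),\qquad \Gamma_t=\frac{\gamma_\pm}3\Big(\ell+\frac12+\lambda_\pm(-2,1)\Big).$$
Here $\gamma_+=6(1+\iota\omega)^3$, $\gamma_-=-2\iota(1+\iota\omega)^3$, and $\lambda_\pm$ are linear forms with
$$\lambda_+(-2,1)=-\frac\iota2+\frac23(\omega-\omega^2),\qquad \lambda_-(-2,1)=-\frac\iota2+\omega-\omega^2.$$

\medskip
\noindent{\bf Step three: completion of the proof.}
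Adding the contributions of these points and their conjugates we obtain
$$W_0=32-8(-1)^i\re\big\{\iota^{-j}(L-2+\iota(L-1))\big\}+\re\big\{\iota^{-i}\,\Xi\big\},$$
where $\Xi$ depends on $j$ mod $6$:
$$\begin{array}{c|l||c|l}
j&\Xi&j&\Xi\\ \hline
0&16\ell-40-\iota(24\ell+32)&3&24\ell-8-\iota(16\ell+56)\\
1&-28\ell-48-\iota(20\ell-32)&4&-28\ell-4+\iota(4\ell+52)\\
2&20\ell+52+\iota(28\ell-20)&5&-4\ell+48+\iota(28\ell+24)
\end{array}$$
Note that $L\equiv i$ and $\ell\equiv j$ mod $2$. The second term of $W_0$ is therefore congruent to $8(i+j)$ mod $16$. If $3$ does not divide $j$, then the real and imaginary parts of $\Xi$ are both $4$ mod $8$, so $W_0\equiv4$ mod $8$. If $3$ divides $j$, then the last term is congruent to $8(i+j+1)$ mod $16$, so $W_0\equiv8$ mod $16$. This proves Lemma \ref{sixteen}. $\Box$

\begin{thebibliography}{99}
\bibitem{ba} L. Battaglia, \emph{$B_2$ and $G_2$ Toda systems on compact surfaces: a variational approach}, J. Math. Phys. 58 (2017); arXiv:1512.07566.
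\bibitem{bjmr} L. Battaglia, A. Jevnikar, A. Malchiodi, D. Ruiz, \emph{A general existence result for the Toda system on compact surfaces}, Adv. Math. 285 (2015).
\bibitem{br} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.
\bibitem{bm} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991).
\bibitem{cl} C.-C. Chen, C.-S. Lin, \emph{Topological degree for a mean field equation on Riemann surfaces}, Comm. Pure Appl. Math. 56 (2003).
\bibitem{co} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conf. Ser. 38, AMS, 1978.
\bibitem{dj} Z. Djadli, \emph{Existence result for the mean field problem on Riemann surfaces of all genuses}, Commun. Contemp. Math. 10 (2008).
\bibitem{ge} K. G\c{e}ba, \emph{Degree for gradient equivariant maps and equivariant Conley index}, in: Topological Nonlinear Analysis II, Birkh\"auser, 1997.
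\bibitem{imv} J. Ize, I. Massab\`o, A. Vignoli, \emph{Degree theory for equivariant maps, the general $S^1$-action}, Mem. Amer. Math. Soc. 100 (1992).
\bibitem{jkm} A. Jevnikar, S. Kallel, A. Malchiodi, \emph{A topological join construction and the Toda system on compact surfaces of arbitrary genus}, Anal. PDE 8 (2015).
\bibitem{kss} J. Kahn, M. Saks, D. Sturtevant, \emph{A topological approach to evasiveness}, Combinatorica 4 (1984).
\bibitem{llwyz} Y. Lee, H. Li, J. Wei, W. Yang, L. Zhang, \emph{The topological degree of the regular $SU(3)$ Toda system}, arXiv:2611.20013.
\bibitem{llwy} Y. Lee, C.-S. Lin, J. Wei, W. Yang, \emph{Degree counting and shadow system for Toda system of rank two: one bubbling}, J. Differential Equations 264 (2018).
\bibitem{lly} Y. Lee, C.-S. Lin, S. Yan, \emph{Degree counting formula for non-symmetric Toda systems of rank two}, 2022.
\bibitem{lwyz} C.-S. Lin, J. Wei, W. Yang, L. Zhang, \emph{On rank-2 Toda systems with arbitrary singularities: local mass and new estimates}, Anal. PDE 11 (2018); arXiv:1609.02772.
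\bibitem{lz} C.-S. Lin, L. Zhang, \emph{Energy concentration and a priori estimates for $B_2$ and $G_2$ types of Toda systems}, arXiv:1505.03012.
\bibitem{lu} M. Lucia, \emph{A deformation lemma with an application to a mean field equation}, Topol. Methods Nonlinear Anal. 30 (2007).
\bibitem{mr} A. Malchiodi, D. Ruiz, \emph{A variational analysis of the Toda system on compact surfaces}, Comm. Pure Appl. Math. 66 (2013).
\bibitem{mr2} A. Malchiodi, D. Ruiz, \emph{On the Leray--Schauder degree of the Toda system on compact surfaces}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{mc} C. McCord, \emph{On the Hopf index and the Conley index}, Trans. Amer. Math. Soc. 313 (1989).
\bibitem{ol} R. Oliver, \emph{Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. 50 (1975).
\bibitem{wi} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982).
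\end{thebibliography}

\end{document}
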